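\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\e}{\mathrm e}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator*{\esssup}{ess\,sup}
\allowdisplaybreaks

\begin{document}

\title{On Global Solutions of the BBGKY Hierarchy\\ for a One-Dimensional Infinite System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove global in time existence and uniqueness for the BBGKY hierarchy of infinitely many hard rods with a short-range potential. The theorem covers all sequences of bounded functions below an explicit density, and for them the cumulant expansion converges at every time. It also covers spatially extended perturbations of Gibbs states of any density. For general bounded data a density restriction is shown to be necessary, and ours is asymptotically sharp for weak narrow potentials.

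\medskip\noindent
\emph{Key words:} BBGKY hierarchy; cumulant; global solution; hard rods

\noindent
\emph{Mathematics Subject Classification:} 82C05; 82C40
\end{abstract}

\section{Introduction}

A state of an infinite classical system is a sequence of bounded, non-integrable distribution functions, and it evolves according to the BBGKY hierarchy \cite{PGM02,CGP97}. For general data of this kind the available existence theorems are mostly local in time; see the surveys \cite{GG20,GG23}. For hard rods with a short-range potential, Ryabukha \cite{Ry06} obtained a solution as a regularized cumulant expansion, at small density and on a finite time interval. Another local theorem was given by Gubal' \cite{Gu11}.

We know of global solutions in two one-dimensional situations. Gerasimenko \cite{Ge92} treated bounded data for hard rods without a potential. With a potential, the data have been tied to equilibrium. They are small or local perturbations of a Gibbs state \cite{SS74,Pe79,Ma80,MM04} or, for bounded forces without a hard core, Gibbs states in an external field \cite{GLL70}.

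The time restriction in \cite{Ry06} comes from estimating each term of the expansion by the volume of an interaction region. This gives a geometric majorant whose ratio grows linearly in time.

In this paper we remove the time restriction. Let $\sigma$ be the length of a rod, $R$ the range of the potential, $b$ the bound on the potential energy per particle, and $\rho=\xi\sqrt{2\pi/\beta}$ the density attached to the space $L^\infty_{\xi,\beta}$ of data. The local theorem of \cite{Ry06} requires $\rho R<\e^{-2\beta b}/(4\e)$. We prove existence, uniqueness and convergence of the cumulant expansion for all $t\in\RR$ under a condition that holds whenever
\begin{equation}\label{simple}
\rho\,(R-\sigma)<\ln\big(1+\e^{-2\beta b}\big).
\end{equation}
This follows from a general theorem, which also applies at every density to local equilibrium states whose parameters have small, not necessarily decaying, variations. Conversely, for analytic nearest-neighbour potentials with $\rho(R-\sigma)>1$ we show that the expansion can diverge at arbitrarily small times.

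Our method is to follow the particles of a region whose endpoints are screened by empty gaps. Their density satisfies a Liouville equation with a source at the endpoints only. The source is expressed through densities of the same kind with no more endpoints, so the factor proportional to the number of particles, which limits the usual iteration, never appears. The use of empty gaps goes back to Sinai's cluster dynamics \cite{Si72}. Our screened densities are relatives of the truncated marginals of \cite{Ki75,GST13}, and the time-dependent weight in Lemma~\ref{L:apriori} is a device from \cite{Uk01,GST13}.

\section{Initial value problem for BBGKY hierarchy}

We consider identical rods of length $\sigma>0$ and unit mass, with phase coordinates $x=(q,p)\in\RR^2$. Rods in contact exchange their momenta. They also interact through a pair potential $\Phi(|q|)$ with
\begin{equation}\label{Phi}
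\Phi\in C^2([\sigma,R]),\qquad \Phi=0\ \text{ on }[R,\infty),\qquad \sigma\le R<\infty .
\end{equation}
These include all potentials of \cite{Ry06} that are continuous at $R$; a jump would add terms to the hierarchy. We do not need the condition $\Phi'(\sigma+0)=0$. The case $R=\sigma$ is that of pure hard rods.

Let $\Gamma$ be the set of finite configurations $\omega=\{x_1,\dots,x_n\}$, $n=|\omega|\ge0$, with $|q_i-q_j|\ge\sigma$ for $i\ne j$. It carries the measure $d\omega=\sum_n\frac1{n!}dx_1\cdots dx_n$. A sequence $F=(F_n)_{n\ge0}$ of symmetric functions is regarded as one function on $\Gamma$, and all densities are extended by zero to overlapping configurations. The equations are linear, so we let $F_0$ be any constant. For $\Lambda\subset\RR$, $\Gamma_\Lambda$ is the set of configurations with all positions in $\Lambda$, and $\omega_\Lambda$ is the part of $\omega$ in $\Lambda$.

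Write $H=K+U$ for the sum of the kinetic and potential energies, and put $b=[R/\sigma]\sup|\Phi|$. Then
\[
|U(\omega)|\le b|\omega|,\qquad E(\omega):=H(\omega)+b|\omega|\ge K(\omega).
\]
The sum of $|\Phi|$ over all pairs separated by a given point is at most $b_1=([R/\sigma]+1)b$.

We use the finite-particle dynamics in $V=\RR$ and in $V=(-L,L)$, with elastic reflection of the centres at $\pm L$. Call a collision, a reflection, or the passage of a pair distance through $R$ an \emph{event}. A trajectory is \emph{regular} if its events are locally finite in time, occur one at a time, and are transversal. Almost every trajectory is regular, and the flow $S_t$ on $\Gamma_V$ preserves $d\omega$ and $H$ \cite{PGM02,Al75}. (On a bounded part of the phase space, the points from which two events or a tangential event can occur within time $\tau$ have measure $O(\tau^2)$. Off this set a step of length $\tau$ preserves the measure, and $O(1/\tau)$ steps are needed.)

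With $Y=\{x_1,\dots,x_s\}$, the BBGKY hierarchy is
\begin{align}
\partial_tF_s(t,Y)={}&\{H_s,F_s\}+\int dx_{s+1}\Big\{\sum_{i=1}^s\Phi(|q_i-q_{s+1}|),F_{s+1}\Big\}\nonumber\\
&+\sum_{i=1}^s\int dp\,(p_i-p)\big(F_{s+1}(t,Y,q_i-\sigma,p)-F_{s+1}(t,Y,q_i+\sigma,p)\big).\label{BBGKY}
\end{align}
The boundary condition is that $F_s$ does not change when two rods in contact exchange momenta. It turns the last sum into the usual gain and loss terms. The space $L^\infty_{\xi,\beta}$ has the norm
\[
\norm F_{\xi,\beta}=\esssup_{\omega\in\Gamma}\ \xi^{-|\omega|}\e^{\beta K(\omega)}|F(\omega)|.
\]

For bounded $\Lambda$ the \emph{local density} of $F$ is
\begin{equation}\label{D}
D_\Lambda(\omega)=\int_{\Gamma_\Lambda}(-1)^{|\eta|}F(\omega\cup\eta)\,d\eta,\qquad\omega\in\Gamma_\Lambda .
\end{equation}
Because of the hard core this is a finite sum of integrals. The binomial formula gives, for $\omega\in\Gamma_\Lambda$ and bounded $\Lambda'\supset\Lambda$,
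\begin{equation}\label{consist}
F(\omega)=\int_{\Gamma_\Lambda}D_\Lambda(\omega\cup\eta)\,d\eta,\qquad
D_\Lambda(\omega)=\int_{\Gamma_{\Lambda'\setminus\Lambda}}D_{\Lambda'}(\omega\cup\eta)\,d\eta .
\end{equation}
Conversely, a family satisfying the second relation defines $F$ by the first. We call $F$ a \emph{state} if $F_0=1$ and all $D_\Lambda\ge0$.

An observable $f$ is \emph{localized} in $\Lambda$ if $f(\omega)=f(\omega_\Lambda)$. Its mean value is
\[
\langle f,F\rangle=\int_{\Gamma_\Lambda}fD_\Lambda\,d\omega=\int_\Gamma B F\,d\omega,
\qquad B(Y)=\sum_{Z\subset Y}(-1)^{|Y\setminus Z|}f(Z).
\]
A \emph{test observable} is a bounded function $f(\tau,\omega)$, localized in a bounded interval, which is Lipschitz in $(\tau,x_1,\dots,x_n)$ for each $n$ and is unchanged by collisions and by reflections at the walls of $V$. Put $\cL f=\sum_i(p_i\partial_{q_i}-\partial_{q_i}U\,\partial_{p_i})f$. This observable is localized in a larger interval and is bounded there by $C(1+K)$.

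\begin{definition}
Let $F(t,\omega)$ be measurable and vanish outside $\Gamma_V$. Suppose that $(1+K)F(t)$ is bounded in $L^1(\Gamma_I)$, locally uniformly in $t$, for every bounded interval $I$. We call $F$ a \emph{weak solution} in $V$ if, for all $t$ and all test observables,
\begin{equation}\label{weak}
\langle f(t),F(t)\rangle=\langle f(0),F(0)\rangle+\int_0^t\langle(\partial_\tau+\cL)f(\tau),F(\tau)\rangle\,d\tau .
\end{equation}
When $V$ is not mentioned, $V=\RR$.
\end{definition}

Test observables are dense, in the following sense. Every bounded local observable is the almost everywhere limit of uniformly bounded test observables localized in a common interval. To see this, approximate $B$ by Lipschitz functions of compact support. Then multiply the resulting observable by a local cutoff, depending on positions only, which vanishes when two rods near the support are in contact.

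Identity \eqref{weak} is the dual form of \eqref{BBGKY}. Indeed, let $F$ be smooth, decay rapidly in the momenta and satisfy the boundary condition. Integration by parts in $\langle\cL f,F\rangle$ produces the two Poisson brackets and, at each contact $q_j=q_i+\sigma$, the flux $(p_i-p_j)B(Y)F(Y)$. The sum $B(Y)+B(Y\setminus x_i)+B(Y\setminus x_j)$ is even under $p_i\leftrightarrow p_j$, because $f$ is. So $B(Y)$ in the flux may be replaced by $-B(Y\setminus x_i)-B(Y\setminus x_j)$, which yields the last sum in \eqref{BBGKY}. By density, \eqref{weak} and \eqref{BBGKY} are equivalent for such $F$.

Suppose now that $F(0)\in L^\infty_{\xi,\beta}$ vanishes outside $\Gamma_I$ for a bounded interval $I$. Then $\int_\Gamma D_I(0,S_{-t}(Y\cup Z))\,dZ$ is a weak solution, as one sees by differentiating test observables along trajectories. By \eqref{D} it equals
\begin{gather}
F_s(t,Y)=\sum_{n=0}^\infty F_s^{(n)}(t,Y),\label{series}\\
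F_s^{(n)}(t,Y)=\sum_{k=0}^n\frac{(-1)^{n-k}}{k!\,(n-k)!}\int F_{s+n}\big(0,S_{-t}(Y,x_1',\dots,x_k'),x_{k+1}',\dots,x_n'\big)\,dx_1'\cdots dx_n' .\label{term}
\end{gather}
By Liouville's theorem, \eqref{term} is the $n$th term of the cumulant expansion, and of its regularized form in \cite[Section~3]{Ry06}. For general bounded data the separate integrals in \eqref{term} diverge. We then define $F^{(n)}_s(t)$ by restricting $F(0)$ to $\Gamma_{(-L,L)}$ and taking the weak limit in $L^1_{\rm loc}$ as $L\to\infty$. The existence of this limit is part of Theorem~\ref{T:bounded}.

\section{Regularization by empty gaps}

Let $z,\beta>0$, $\kappa\in\RR$ and $\zeta=z\sqrt{2\pi/\beta}$. The weight of chains with $n$ gaps not exceeding $r$ is
\begin{equation}\label{cn}
c_n(r)=\zeta^n\int_{[\sigma,r]^n}\e^{\kappa q_n-\beta U(q_0,\dots,q_n)}\,dy_1\cdots dy_n,\qquad q_0=0,\quad q_j=y_1+\dots+y_j .
\end{equation}
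We call the triple $(z,\beta,\kappa)$ \emph{subcritical} if $c_n(R)\to0$. For $R\le2\sigma$ this means $\zeta\int_\sigma^R\e^{\kappa y-\beta\Phi(y)}dy<1$.

Cutting a chain at $q_n$ gives $c_{n+n'}\le\e^{\beta b_1}c_nc_{n'}$. Hence a triple is subcritical if and only if $\e^{\beta b_1}c_n(R)<1$ for some $n\geq1$, and then $c_n$ decays geometrically. This inequality persists under small changes of $z$, $\beta$, $\kappa$ and $r$. In particular, subcritical triples form an open set.

Fix a subcritical triple. Call $\eps\in(0,\beta)$ \emph{admissible} if $(z\e^{\eps b},\beta-\eps,\kappa)$ is subcritical; all small $\eps$ are. Fix an admissible $\eps$, and choose $h\in(0,\sigma)$ so small that the numbers $c_n(r)$ of this second triple decay geometrically for $r=R+3h$. The constants $C,C_1,\gamma>0$ below depend only on these choices and on $\Phi,\sigma,R$. They do not depend on $V$.

A \emph{region} is a union $\Lambda$ of $m(\Lambda)\ge0$ disjoint bounded open intervals. For $0\le\delta\le\eps$ and $m\ge1$ put
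\[
W^\delta_\Lambda(\omega)=z^{|\omega|}\e^{-\beta H(\omega)+\delta E(\omega)+\kappa|\Lambda\cap V|},\qquad
N_{m,\delta}(F)=\sup_{m(\Lambda)\le m}\ \esssup_{\Gamma_\Lambda}\frac{|D_\Lambda|}{W_\Lambda^\delta}.
\]
The weight $W^\delta_\Lambda$ increases with $\delta$ and is invariant under $S_t$. If $J$ is an interval disjoint from a bounded set $\Lambda$, $\omega\in\Gamma_\Lambda$ and $\eta\in\Gamma_J$, then
\begin{equation}\label{mult}
W^\delta_{\Lambda\cup J}(\omega\cup\eta)\le\e^{2\beta b_1}\,W^\delta_\Lambda(\omega)\,W^\eps_J(\eta).
\end{equation}

\begin{lemma}\label{L:chain}
For a bounded interval $J$, let $\cC_J$ be the set of $\eta\in\Gamma_{J\cap V}$ having a particle in every subinterval of $J$ longer than $r$. Then
\[
\int_{\cC_J}(1+K)\,W_J^\eps\,d\eta\le C\e^{-\gamma|J|}.
\]
\end{lemma}

\begin{proof}
If $\cC_J$ is nonempty, then $|J\setminus V|\le2r$. The empty configuration belongs to $\cC_J$ only if $|J|\le r$. Let $\eta\in\cC_J$ have positions $q_0<\dots<q_n$. All its gaps are at most $r$, and $q_0$, $q_n$ lie within $r$ of the ends of $J$. So $n\ge|J|/r-2$, and $|J\cap V|$ differs from $q_n-q_0$ by at most $2r$. Integrating over $q_0$ and the momenta, we bound the contribution of these configurations by $C\sum_{n\ge|J|/r-2}(n+1)c_n(r)$. Here $c_n(r)$ belongs to the triple $(z\e^{\eps b},\beta-\eps,\kappa)$ and decays geometrically.
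\end{proof}

Let $\chi(q)$ equal $1$ for $|q|\le R/2$, vanish for $|q|\ge R/2+h$, and be linear in between. A \emph{lattice region} is a region with endpoints in $h\ZZ$. For $a\in h\ZZ$, a lattice region $\Lambda$ and a bounded set $J$, put
\[
\pi_a(\omega)=\prod_{(q,p)\in\omega}\big(1-\chi(q-a)\big),\qquad
\Pi_\Lambda=\prod_{a\in\partial\Lambda}\pi_a,\qquad
\theta_J=\prod_{a\in J\cap h\ZZ}(1-\pi_a).
\]
These functions depend on positions only and take values in $[0,1]$. They have three properties.
\begin{enumerate}
\item[(i)] If $\Pi_\Lambda(\omega)\ne0$, no particle lies within $R/2$ of $\partial\Lambda$. So $\omega_\Lambda$ does not interact with the rest of $\omega$.
\item[(ii)] If $\Pi_\Lambda(\omega)\ne0$ and $a\in\Lambda\cap h\ZZ$, every particle outside $\Lambda$ is farther than $R/2+h$ from $a$. So $\pi_a$ and $\cL\pi_a$ take the same values at $\omega$ and at $\omega_\Lambda$.
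\item[(iii)] If $J$ is an interval, $\omega\in\Gamma_V$ and $\theta_J(\omega)\ne0$, then $\omega_J\in\cC_J$. Indeed, each subinterval longer than $r$ contains the support of some $\chi(\cdot-a)$, and $\pi_a\ne1$ requires a particle in this support.
\end{enumerate}

For a lattice region $\Lambda$, define the \emph{screened density} $u_\Lambda$ and its \emph{source} $g_\Lambda$ by requiring, for all bounded $\psi$,
\begin{equation}\label{ug}
\int_{\Gamma_\Lambda}\psi\,u_\Lambda\,d\omega=\langle\psi(\omega_\Lambda)\,\Pi_\Lambda,F\rangle,\qquad
\int_{\Gamma_\Lambda}\psi\,g_\Lambda\,d\omega=\langle\psi(\omega_\Lambda)\,\cL\Pi_\Lambda,F\rangle .
\end{equation}
Both are integrable functions. We extend them by zero to all of $\Gamma$.

\begin{lemma}\label{L:Duhamel}
Let $F$ be a weak solution in $V$ and $t>0$. Then for almost all $\omega\in\Gamma_V$
\begin{equation}\label{Duhamel}
u_\Lambda(t,S_t\omega)=u_\Lambda(0,\omega)+\int_0^tg_\Lambda(\tau,S_\tau\omega)\,d\tau .
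\end{equation}
\end{lemma}

\begin{proof}
Almost every $\omega_0$ has a trajectory that is regular on $[0,t]$ and has no event at times $0$ and $t$. Let $\varphi$ be a Lipschitz function supported in a small neighbourhood of such a point. By transversality, nearby trajectories have the same sequence of events, at times that are Lipschitz functions of the initial point. Therefore $\psi(\tau)=\varphi\circ S_{-\tau}$, $0\le\tau\le t$, is Lipschitz, has compact support, and is unchanged by collisions and reflections. It satisfies $(\partial_\tau+\cL)\psi=0$ almost everywhere.

Put $f=\psi(\tau,\omega_\Lambda)\Pi_\Lambda(\omega)$. It vanishes whenever a particle is near $\partial\Lambda$, so it is Lipschitz. By (i) it is a test observable, and $(\partial_\tau+\cL)f=\psi(\tau,\omega_\Lambda)\cL\Pi_\Lambda$. Insert $f$ into \eqref{weak} and apply Liouville's theorem. The result is \eqref{Duhamel} integrated against $\varphi$. Countably many such neighbourhoods cover a set of full measure.
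\end{proof}

We measure the screened densities by
\[
M_{m,\delta}(F)=\sup_{\Lambda}\ \esssup\frac{|u_\Lambda|}{W^\delta_\Lambda},
\]
where $\Lambda$ runs over the lattice regions with $m(\Lambda)\le m$. The next lemma closes the system \eqref{Duhamel} for each fixed $m$.

\begin{lemma}\label{L:est}
Let $F$ vanish outside $\Gamma_V$, let $N_{m,\eps}(F)<\infty$, and let $0\le\delta\le\eps$. Then
\begin{equation}\label{equiv}
M_{m,\delta}(F)\le C^mN_{m,\delta}(F),\qquad N_{m,\delta}(F)\le C^mM_{m,\delta}(F).
\end{equation}
For every lattice region with $m(\Lambda)\le m$,
\begin{equation}\label{source}
|g_\Lambda|\le C_1\big(m+\sqrt{mE}\,\big)\,M_{m,\delta}(F)\,W^\delta_\Lambda .
\end{equation}
\end{lemma}

\begin{proof}
\emph{First inequality in \eqref{equiv}.} Let $\Lambda^+$ be the open $r/2$-neighbourhood of $\Lambda$. Then $m(\Lambda^+)\le m$ and
\[
u_\Lambda(\omega)=\int_{\Gamma_{\Lambda^+\setminus\Lambda}}(\Pi_\Lambda D_{\Lambda^+})(\omega\cup\eta)\,d\eta .
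\]
The set $\Lambda^+\setminus\Lambda$ consists of at most $2m$ intervals $J$ of length at most $r$. For them $\cC_J=\Gamma_{J\cap V}$. Apply \eqref{mult} and Lemma~\ref{L:chain} to each one.

\emph{Second inequality in \eqref{equiv}.} For every region $\Lambda$ we have on $\Gamma$
\begin{equation}\label{unity}
1=\sum_{\Lambda'}\Pi_{\Lambda'}\,\theta_{\Lambda'\setminus\Lambda},
\end{equation}
where $\Lambda'\supset\Lambda$ runs over the lattice regions all of whose components meet $\Lambda$. To see this, fix $\omega$ and cut the line independently at each lattice point $a\notin\Lambda$, with probability $\pi_a(\omega)$. The summand is the probability that the open pieces meeting $\Lambda$ form $\Lambda'$.

Multiply \eqref{unity} by a bounded observable localized in $\Lambda$ and take mean values term by term. By (ii) this gives
\begin{equation}\label{return}
D_\Lambda(\omega)=\sum_{\Lambda'}\int_{\Gamma_{\Lambda'\setminus\Lambda}}(\theta_{\Lambda'\setminus\Lambda}\,u_{\Lambda'})(\omega\cup\eta)\,d\eta .
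\end{equation}
We first estimate the series and then justify this step. Here $m(\Lambda')\le m$, and $\Lambda'\setminus\Lambda$ consists of at most $2m$ intervals $J$. By (iii), \eqref{mult} and Lemma~\ref{L:chain}, the term of $\Lambda'$ is at most
\[
C^mM_{m,\delta}(F)\,W^\delta_\Lambda(\omega)\prod_J\e^{-\gamma|J|}.
\]
Each $J$ either fills a bounded component of $\RR\setminus\Lambda$ or runs from an endpoint of $\Lambda$ to a lattice point. Hence the sum of the products over $\Lambda'$ is at most $C^m$, which is the required bound.

To justify \eqref{return}, cut with certainty at two distant points $\pm nh$. Then \eqref{unity} becomes a finite sum of local observables, in which only the terms with $\Lambda'$ reaching $\pm nh$ have changed. Each changed term is localized in $(\Lambda')^+$. Using $D_{(\Lambda')^+}$ and the same three facts, we bound its mean value by a constant times $N_{m,\eps}(F)\prod_J\e^{-\gamma|J|}$. The sum of these bounds is a tail of a convergent series, so it tends to zero as $n\to\infty$.

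\emph{Inequality \eqref{source}.} By the Leibniz rule $g_\Lambda=\sum_{a\in\partial\Lambda}g_{\Lambda,a}$, where $\cL$ acts on $\pi_a$ in $g_{\Lambda,a}$. We expand at the endpoint $a$ only. By symmetry let $a$ be a right endpoint. Let $a'\in[a,\infty]$ be the left endpoint of the next component, with $a'=\infty$ if there is none. Insert into \eqref{ug} the telescoping identity
\[
1=\sum_{l\in(a,a')\cap h\ZZ}\pi_l\,\theta_{(a,l)}+\theta_{(a,a')} .
\]
If $a'=\infty$, the last term is absent, and the infinite sum is justified by truncation as above. Put $\Lambda_l=\Lambda\cup[a,l)$ for $l<a'$, and $\Lambda_{a'}=\Lambda\cup[a,a']$ for finite $a'$. These are lattice regions with at most $m$ components. By (ii), and since $\pi_{a'}\le1$,
\[
|g_{\Lambda,a}(\omega)|\le\sum_l\int_{\Gamma_{(a,l)}}\big(|\cL\pi_a|\,\theta_{(a,l)}\,|u_{\Lambda_l}|\big)(\omega\cup\eta)\,d\eta ,
\]
where the sum includes $l=a'$ if $a'$ is finite.

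Let $v_a$ be the sum of $|p|$ over the particles in the zone $R/2\le|q-a|\le R/2+h$. Since $h<\sigma$, this zone holds at most two particles. Thus
\[
|\cL\pi_a|(\omega\cup\eta)\le h^{-1}\big(v_a(\omega)+v_a(\eta)\big)\le C\big(1+v_a(\omega)\big)\big(1+K(\eta)\big).
\]
Now (iii), \eqref{mult} and Lemma~\ref{L:chain}, applied to the single interval $(a,l)$, give after summation over $l$
\[
|g_{\Lambda,a}|\le C(1+v_a)\,M_{m,\delta}(F)\,W_\Lambda^\delta .
\]
There are at most $2m$ endpoints, and each particle lies in at most four zones. By the Cauchy--Schwarz inequality, $\sum_av_a\le\sqrt{4m}\,\sqrt{8K}\le6\sqrt{mE}$. This proves \eqref{source}.
\end{proof}

\section{Existence theorems}

The source in \eqref{source} grows only like $\sqrt E$. An arbitrarily small loss in $\beta$ therefore absorbs it on a time interval of any length.

\begin{lemma}\label{L:apriori}
Let $T>0$, and let $F$ be a weak solution in $V$ with $\sup_{0\le t\le T}N_{m,0}(F(t))<\infty$. Then
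\[
N_{m,\eps}(F(T))\le\e^{Cm(1+T^2)}N_{m,0}(F(0)),
\]
with $C$ independent of $F$, $V$, $m$ and $T$.
\end{lemma}

\begin{proof}
Put $\alpha=\eps/T$ and $\lambda=2C_1+C_1^2/\alpha$. Then $C_1(m+\sqrt{mE})\le\frac12(\alpha E+\lambda m)$. By the hypothesis and \eqref{equiv}, the number
\[
\mathcal M=\sup_{0\le t\le T}\e^{-\lambda mt}M_{m,\alpha t}(F(t))
\]
is finite. Since $E$ and $W^0_\Lambda$ are invariant under the flow, \eqref{Duhamel} and \eqref{source} give
\[
\frac{|u_\Lambda(t)|}{W^0_\Lambda}\le M_{m,0}(F(0))+\frac{\mathcal M}2\int_0^t(\alpha E+\lambda m)\,\e^{(\alpha E+\lambda m)\tau}d\tau
\le\Big(M_{m,0}(F(0))+\frac{\mathcal M}2\Big)\e^{(\alpha E+\lambda m)t}.
\]
Hence $\mathcal M\le2M_{m,0}(F(0))$. As $\lambda T=2C_1T+C_1^2T^2/\eps$, the claim follows from \eqref{equiv}.
\end{proof}

In the statements below the norms are those for $V=\RR$.

\begin{theorem}\label{T:main}
Let $\Phi$ satisfy \eqref{Phi}, let $(z,\beta,\kappa)$ be subcritical, and let $\eps$ be admissible. If $N_{1,0}(F(0))<\infty$, then \eqref{BBGKY} has exactly one weak solution $F(t)$, $t\in\RR$, with this initial value for which $N_{1,\eps}(F(t))$ is locally bounded in $t$. It has the following properties.
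\begin{enumerate}
\item[\rm(a)] For each $t$, it is the local weak limit as $L\to\infty$ of the evolution in $(-L,L)$ of the restriction of $F(0)$ to that interval. In particular it does not depend on $\eps$ or on the triple. If $F(0)$ is a state, so is $F(t)$.
\item[\rm(b)] $N_{m,\eps}(F(t))\le\e^{Cm(1+t^2)}N_{m,0}(F(0))$ for all $m\ge1$ and $t\in\RR$.
\item[\rm(c)] If $N_{m,0}(F(0))\le A_0A^m$ for all $m\ge1$, then for all $s\ge1$, all $t\in\RR$ and almost all $Y$,
\begin{equation}\label{pointwise}
|F_s(t,Y)|\le A_0A^s\,\e^{Cs(1+t^2)}\,\e^{-(\beta-\eps)K(Y)} .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Reversal of the momenta reduces negative times to positive ones.

\emph{Uniqueness.} The norm $N_{1,\eps}$ is the norm $N_{1,0}$ of the subcritical triple $(z\e^{\eps b},\beta-\eps,\kappa)$. Apply Lemma~\ref{L:apriori} for that triple to the difference of two solutions.

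\emph{Finite volume.} Let $V=(-L,L)$ and $D^L(t)=D_V(0)\circ S_{-t}$, with the flow in $V$. Define $F^L(t)$ on $\Gamma_V$ by the first formula in \eqref{consist}. Differentiation of test observables along trajectories shows that $F^L$ is a weak solution in $V$.

The local densities of $F^L(0)$ are $D_{\Lambda\cap V}(0)$. So its norms $N_{m,0}$ in $V$ do not exceed those of $F(0)$ in $\RR$. By invariance of the weight, $|D^L(t)|\le N_{1,0}(F(0))W^0_V$. Integrating out the particles in the bounded set $V\setminus\Lambda$, we find that $\sup_tN_{m,0}(F^L(t))$ is finite for every $L$ and $m$. Lemma~\ref{L:apriori} therefore gives the bound (b) for $F^L$, uniformly in $L$.

\emph{The limit.} Fix a bounded interval $I$ and $T>0$. For large $L$ and $|t|\le T$, the local densities $D^L_I(t)$ are bounded by a fixed multiple of $W^\eps_I$, and $(1+K)W_I^\eps\in L^1(\Gamma_I)$. They thus lie in a weakly compact metrizable subset of $L^1(\Gamma_I)$.

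For a time-independent test observable $f$, \eqref{weak} shows that the functions $\langle f,F^L(t)\rangle$ are Lipschitz on $[-T,T]$, uniformly in $L$. By density and the common majorant, they are equicontinuous for every bounded local $f$. By the Arzel\`a--Ascoli theorem and a diagonal argument, every sequence $L\to\infty$ has a subsequence along which $D_I^L(t)$ converges weakly for all $I$ and $t$.

The relations \eqref{consist}, the bounds (b) and nonnegativity pass to the limit. So does \eqref{weak}, by dominated convergence. The limit is therefore a weak solution with initial value $F(0)$, and by uniqueness the whole family converges. This proves existence, (a) and (b).

For (c), let $\Lambda$ be the union of the $s$ open cells of $h\ZZ$ that contain the particles of $Y$. Since $h<\sigma$, no further particle fits into $\Lambda$, so $F_s(t,Y)=D_\Lambda(t,Y)$. Also
\[
W_\Lambda^\eps(Y)\le\big(z\e^{\beta b+|\kappa|h}\big)^s\e^{-(\beta-\eps)K(Y)}.
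\]
Now apply (b) with $m=s$.
\end{proof}

We first apply Theorem~\ref{T:main} to sequences of bounded functions. No sign or regularity is assumed.

\begin{theorem}\label{T:bounded}
Let $\rho=\xi\sqrt{2\pi/\beta}$, define $\kappa>0$ by $\kappa\e^{\kappa\sigma}=\rho$, and suppose that
\begin{equation}\label{cond}
\rho\int_0^{R-\sigma}\e^{\kappa y}\,dy<\e^{-2\beta b}.
\end{equation}
Then the triple $(\xi\e^{\beta b-\kappa\sigma},\beta,\kappa)$ is subcritical, and Theorem~\ref{T:main} gives a unique global weak solution for every $F(0)\in L^\infty_{\xi,\beta}$. The terms $F_s^{(n)}(t)$ exist, and the cumulant expansion \eqref{series} converges to this solution for all $t\in\RR$. More precisely, for every $\beta'\in(0,\beta)$ there are $C$ and $\vartheta<1$ such that
\begin{equation}\label{geom}
|F^{(n)}_s(t,Y)|\le\norm{F(0)}_{\xi,\beta}\ \vartheta^n\,\e^{Cs(1+t^2)}\,\e^{-\beta'K(Y)}
\end{equation}
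for all $s\ge1$, $n\ge0$, $t\in\RR$ and almost all $Y$. In particular $F(t)\in L^\infty_{\xi(t),\beta'}$ with $\xi(t)=\e^{C(1+t^2)}$.
\end{theorem}

\begin{proof}
Put $z=\xi\e^{\beta b-\kappa\sigma}$. In \eqref{cn} we have $U\ge-bn$, so
\[
c_n(R)\le\Big(\rho\,\e^{2\beta b}\int_0^{R-\sigma}\e^{\kappa y}dy\Big)^n,
\]
and the triple is subcritical.

Let $Z(l)$ be the partition function of pure hard rods of activity $\rho$ with centres in an interval of length $l$, and set $Z(l)=1$ for $-\sigma\le l\le0$. Fixing the last rod gives $Z(l)=1+\rho\int_0^lZ(y-\sigma)\,dy$ for $l>0$. Induction over intervals of length $\sigma$ gives $Z(l)\le\e^{\kappa(l+\sigma)}$, because
\[
1+\rho\int_0^l\e^{\kappa y}dy=1+\e^{\kappa\sigma}(\e^{\kappa l}-1)\le\e^{\kappa(l+\sigma)} .
\]
In \eqref{D}, the particles of $\eta$ between two consecutive particles of $\omega$ at distance $y$ thus contribute a factor at most $\e^{\kappa(y-\sigma)}$. Those between an end of a component of $\Lambda$ and the nearest particle of $\omega$ in it, at distance $y$, contribute at most $\e^{\kappa y}$. A component $I$ containing $k\ge0$ particles of $\omega$ therefore contributes at most $\e^{\kappa(|I|-k\sigma+\sigma)}$. Since $K\ge H-b|\omega|$, we obtain
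\[
N_{m,0}(F(0))\le\e^{\kappa\sigma m}\norm{F(0)}_{\xi,\beta}.
\]
So all parts of Theorem~\ref{T:main} apply. We take $\eps\le\beta-\beta'$.

Next we identify the solution when $F(0)$ vanishes outside $\Gamma_I$ for a bounded interval $I$. Consider the density $D_I(0)\circ S_{-t}$, with the flow on $\RR$. It is carried by configurations with a bounded number of particles, all within distance $|t|\sqrt{2E}$ of $I$, and it is bounded by a multiple of $\e^{-\beta K}$. Integrating out some particles produces at most a polynomial factor in the kinetic energy of the others. As $\kappa>0$, the norm $N_{1,\eps}$ of the solution \eqref{series} is locally bounded in $t$. By uniqueness it is the solution of Theorem~\ref{T:main}.

For general $F(0)$, let $G^k$ be the sequence whose only nonzero component is $F_k(0)$. The restrictions of $G^k$ to $\Gamma_{(-L,L)}$ are bounded in $L^\infty_{\xi,\beta}$, so their solutions obey (b) uniformly in $L$. The compactness and uniqueness argument of Theorem~\ref{T:main} shows that these solutions converge weakly to the solution $G^k(t)$. Hence $F_s^{(n)}(t)$ exists and equals $G^{s+n}_s(t)$, while $G^k_s(t)=0$ for $k<s$.

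Finally, choose $\xi_1>\xi$ for which \eqref{cond} still holds, and put $\vartheta=\xi/\xi_1$. Then $\norm{G^k}_{\xi_1,\beta}\le\vartheta^k\norm{F(0)}_{\xi,\beta}$, so $\sum_kG^k$ converges to $F(0)$ in $L^\infty_{\xi_1,\beta}$. Linearity and \eqref{pointwise}, applied with $\xi_1$, give \eqref{series} and \eqref{geom}.
\end{proof}

Since $\kappa\le\rho$, condition \eqref{simple} implies \eqref{cond}. Since $\ln(1+x)\ge x\ln2$ on $[0,1]$, the allowed range of densities is more than $7R/(R-\sigma)$ times that of the local theorem in \cite{Ry06}. For $R=\sigma$ there is no restriction, in agreement with \cite{Ge92}.

As in the final estimate of \cite{Ry06}, the parameters $\xi$ and $\beta$ of the solution differ from those of the data. Positivity is asserted for states only, because nonnegativity of the functions $F_s$ alone is not preserved. For example, let $F_2(0)\ge0$ be concentrated near one colliding pair and let $F_s(0)=0$ for all other $s\ge1$. After the collision $F_1(t)$ is nonzero and has integral zero.

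The parameter $\kappa$ in Theorem~\ref{T:main} may be negative, and this lets us reach states of any density.

\begin{theorem}\label{T:Gibbs}
For all $z,\beta>0$ there is $\nu>0$ with the following property. Let $\Psi$ be measurable with $|\Psi(q,p)|\le\nu(1+p^2/2)$, and let $\mu$ be a Gibbs measure for the weight
\[
z^{|\omega|}\exp\Big\{-\beta H(\omega)+\sum_{x\in\omega}\Psi(x)\Big\}.
\]
Let $F(0)$ be the sequence of distribution functions of $\mu$, or of any measure with bounded density with respect to $\mu$. Then all conclusions of Theorem~\ref{T:main}, including \eqref{pointwise}, hold for a suitable subcritical triple.
\end{theorem}

\begin{proof}
Let $Z_I=\int_{\Gamma_I}z^{|\omega|}\e^{-\beta H}d\omega$. The limit $P=\lim_{|I|\to\infty}|I|^{-1}\ln Z_I$ exists and is positive \cite{Ru69}. We first show that $(z,\beta,-P)$ is subcritical.

For $\lambda>0$ let $Q(\lambda)=\zeta\sum_{n\ge0}c_n(R)$, computed with $\kappa=-\lambda$ and $c_0=1$. Split a configuration at its gaps longer than $R$. The resulting chains do not interact, so
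\[
\int_0^\infty\e^{-\lambda l}Z_{(0,l)}\,dl=\frac1\lambda+\frac1{\lambda^2}\sum_{k\ge1}Q(\lambda)^k\Big(\frac{\e^{-\lambda R}}\lambda\Big)^{k-1}.
\]
For $\lambda>P$ the left side is finite, and hence $Q(\lambda)<\lambda\e^{\lambda R}$. By monotone convergence $Q(P)<\infty$, which proves the claim.

Let $Z_I^\Psi$ be the partition function with the field $\Psi$, and let $\Lambda$ have components $I_1,\dots,I_m$. The total interaction across $\partial\Lambda$ is at most $2mb_1$ in absolute value. The conditional Gibbs density in $\Lambda$, and therefore its average $D_\Lambda$, is thus at most
\[
\e^{4m\beta b_1}\,z^{|\omega|}\e^{-\beta H+\nu|\omega|+\nu E}\Big/\prod_iZ^\Psi_{I_i}.
\]
Integration over the momenta gives $Z_I^\Psi\ge\e^{-\nu_1(|I|/\sigma+1)}Z_I$, where $\nu_1=\nu+\frac12\ln(1+\nu/\beta)$. Also $Z_I\ge c\,\e^{(P-\nu)|I|}$ for all $I$, with $c=c(\nu)>0$. Hence $N_{m,0}(F(0))\le A_0A^m$ for the triple
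\[
\big(z\e^{\nu(1+b)},\ \beta-\nu,\ -P+\nu+\nu_1/\sigma\big).
\]
A bounded density changes only $A_0$. As $\nu\to0$ this triple tends to $(z,\beta,-P)$, so it is subcritical for small $\nu$.
\end{proof}

Theorem~\ref{T:Gibbs} covers local equilibrium states whose activity, inverse temperature and mean velocity are arbitrary measurable functions of $q$, uniformly close to $z$, $\beta$ and $0$.

\section{Divergence at high density}

A density restriction cannot be dropped from Theorem~\ref{T:bounded}, even for short times and nonnegative data.

\begin{theorem}\label{T:sharp}
Let $\sigma<R\le2\sigma$, let $\Phi$ be real analytic on $(\sigma,R)$ with $\Phi''\not\equiv0$, and let $\rho(R-\sigma)>1$. There are $t_*,c>0$, $\Theta>1$ and a compact set $\mathcal K\subset\RR^2$ with the following property. For every $t\in(0,t_*)$ outside a countable set, there is a sequence $F(0)$ of nonnegative compactly supported functions with $\norm{F(0)}_{\xi,\beta}=1$ and
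\[
\norm{F_1^{(n)}(t)}_{L^1(\mathcal K)}\ge c\,\Theta^n,\qquad n\ge1 .
\]
Thus the cumulant expansion diverges. Moreover, no estimate $\norm{F_1(t)}_{L^1(\mathcal K)}\le C\norm{F(0)}_{\xi,\beta}$ holds for the solutions \eqref{series} with compactly supported data.
\end{theorem}

\begin{proof}
Choose $d>0$ small and $v$ large, so that
\[
\Theta=\xi\,(R-\sigma-2d)\int_{-v}^v\e^{-\beta p^2/2}dp>1 .
\]
Let $\Omega_n$ be the set of $X=\{x_0,\dots,x_n\}$ with $q_0\in(0,d)$, $y_j=q_j-q_{j-1}\in(\sigma+d,R-d)$ and $|p_j|<v$. Then $\int_{\Omega_n}\xi^{n+1}\e^{-\beta K}dX=c'\Theta^n$ with $c'>0$ independent of $n$.

Put $A=2\sup|\Phi'|$ and choose $t_*$ with $t_*(v+At_*)<d/4$. In the evolution of any subset of $X$, each particle moves less than $d/4$ for $|t|<t_*$. So there are no events, and only particles with consecutive indices interact. Particle $0$, and no other, stays in
\[
\mathcal K=[-d/4,5d/4]\times[-v-At_*,v+At_*].
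\]
Let $p^+(t,X)$ and $p^-(t,X)$ be its momenta in the evolutions of $X$ and of $X\setminus x_n$. Both are real analytic on the connected set $(-t_*,t_*)\times\Omega_n$.

We claim that $p^+\ne p^-$ almost everywhere on $\Omega_n$, for all $t$ outside a countable set. Take $X$ with $\Phi'(y_n)\ne0$ and $\Phi''(y_j)\ne0$ for $j<n$. Let $\Delta_j$ be the difference of the positions of particle $j$ in the two evolutions. These functions have zero initial values and zero initial derivatives, and
\begin{align*}
\ddot\Delta_{n-1}&=\Phi'(y_n(t))-a_{n-1}(\Delta_{n-1}-\Delta_{n-2}),\\
\ddot\Delta_j&=a_{j+1}(\Delta_{j+1}-\Delta_j)-a_j(\Delta_j-\Delta_{j-1}),\qquad 0\le j\le n-2 .
\end{align*}
Here $a_0=0$, and for $j\ge1$ the $a_j(t)$ are analytic with $a_j(0)=\Phi''(y_j)$. Induction on the order in $t$ gives $\Delta_j=O(t^{2(n-j)})$ and
\[
\Delta_0(t)=\Phi'(y_n)\prod_{j=1}^{n-1}\Phi''(y_j)\,\frac{t^{2n}}{(2n)!}+O(t^{2n+1}).
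\]
So for this $X$ the function $p^+-p^-=\dot\Delta_0$ has at most countably many zeros in $t$. At every other $t$, $p^+-p^-$ is a nonzero analytic function of $X$, which proves the claim. Fix $t$ outside the exceptional sets of all $n$.

Let $F_{n+1}(0)$ vanish outside $\Omega_n$, and let $f(\omega)=\sum_{x\in\omega\cap\mathcal K}\e^{ikp}$. By \eqref{term} and Liouville's theorem,
\[
\int_{\mathcal K}\e^{ikp}F_1^{(n)}(t,x)\,dx=\int_{\Omega_n}F_{n+1}(0,X)\sum_{\omega\subset X}(-1)^{|X\setminus\omega|}f(S_t\omega)\,dX .
\]
Only subsets containing $x_0$ contribute. If $\omega$ omits some $x_j$ with $0<j<n$, then $x_n$ has no effect on particle $0$, and the terms with and without $x_n$ cancel. The inner sum is therefore $\e^{ikp^+}-\e^{ikp^-}$.

Take $F_{n+1}(0)=\xi^{n+1}\e^{-\beta K}\e^{-ikp^+}$ on $\Omega_n$. The integral becomes
\[
\int_{\Omega_n}\xi^{n+1}\e^{-\beta K}\big(1-\e^{ik(p^--p^+)}\big)dX .
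\]
By the claim and dominated convergence, its average over $k\in[0,k_0]$ tends to $c'\Theta^n$ as $k_0\to\infty$. So its modulus is at least $c'\Theta^n/2$ for some $k$. Split the real and imaginary parts of $F_{n+1}(0)$ into positive and negative parts. One of these four nonnegative functions gives $\norm{F_1^{(n)}(t)}_{L^1(\mathcal K)}\ge c'\Theta^n/8$.

Make this choice for every $n\ge1$, and put $F_0=1$, $F_1(0)=0$. This proves the first assertion. The sequences with the single nonzero component $F_{n+1}(0)$ prove the second.
\end{proof}

If $\rho(R-\sigma)\le1$, then $\kappa\sigma\le\ln(1+\rho\sigma)$ gives
\[
\kappa(R-\sigma)\le\frac{R-\sigma}\sigma\,\ln\frac R{R-\sigma},
\]
and the right side tends to zero as $R/\sigma\to1$. So the threshold for $\rho(R-\sigma)$ in \eqref{cond} tends to $1$ as $R/\sigma\to1$ and $\beta b\to0$. By Theorem~\ref{T:sharp}, this limiting value is optimal.

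\section{Conclusion}

For hard rods with a short-range potential, the BBGKY hierarchy has a unique global solution whenever the initial local densities are dominated by a weight under which long interacting chains are rare. This includes all of $L^\infty_{\xi,\beta}$ under condition \eqref{cond}, and there the cumulant expansion converges at a geometric rate independent of time. It also includes extended perturbations of every Gibbs state.

Two questions remain open here. The data in Theorem~\ref{T:sharp} are not states, so that theorem does not rule out well-posedness for arbitrary states of high density. Also, the proof of \eqref{source} uses the fact that enlarging an interval does not enlarge its boundary, so it gives no global result in higher dimensions.

\end{document}
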